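\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\renewcommand{\theequation}{\thesection.\alph{equation}}
\@addtoreset{equation}{section}
\makeatother
\def\DD{{\mathbb{D}}}
\def\TT{{\mathbb{T}}}
\def\db{\bar\partial}
\def\area{\operatorname{area}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\begin{document}
\title[The second eigenvalue of the bag]
{A Krahn--Szeg\H o inequality for chiral bag boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the second positive eigenvalue of the Dirac operator on a planar
set with simply connected components. For the massless operator with
infinite mass boundary conditions, we show that two equal disks are the
unique minimizer among such sets of given area. The same holds for an
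explicit range of masses and chiral angles. Gauge transformations move the
problem to a fixed disk, where the chiral angle serves as a deformation
parameter. The winding number of the second eigenspinor is stable under
deformation, and this rules out a connected minimizer.
\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}
Let $\Omega$ be a bounded open subset of $\mathbb{R}^2=\mathbb{C}$ with
smooth boundary and with area $|\Omega|$. Let $\mu_1\le\mu_2\le\dots$ be the
eigenvalues of the Dirichlet Laplacian, and let $j=2.4048\dots$ be the first
zero of the Bessel function $J_0$. The Faber--Krahn inequality states that
$\mu_1|\Omega|\ge\pi j^2$. The corresponding result for $\mu_2$ is due to
Krahn and Szeg\H o; see \cite{Hen06}. We recall its proof, since it shows
what is missing for first order operators.

\begin{theorem}\label{thm-1.1}
If $B$ is a disk of area $\frac12|\Omega|$, then $\mu_2(\Omega)\ge\mu_1(B)$.
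\end{theorem}

\begin{proof}
There are disjoint open subsets $\Omega_\pm$ with
$\mu_1(\Omega_\pm)\le\mu_2(\Omega)$: take two nodal domains of a second
eigenfunction, or two components of $\Omega$. One of them has area at most
$|B|$. Apply the Faber--Krahn inequality to it.
\end{proof}

Kennedy \cite{Ken09} extended this argument to Robin boundary conditions. It
does not extend to the Dirac operator. The components of an eigenspinor are
complex valued and typically vanish at isolated points, so there are no
nodal domains to cut along.

Let $\lambda_1\le\lambda_2\le\dots$ be the positive eigenvalues of the
massless Dirac operator with the infinite mass boundary condition of Berry
and Mondragon \cite{BM87}. Much is known about $\lambda_1$. The bound
$\lambda_1^2|\Omega|\ge2\pi$ for simply connected domains is found in
\cite{Rau06,BFSV17b}. The sharp Faber--Krahn inequality was conjectured in
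\cite{ABLO21}, and partial results were obtained in \cite{DMS25,Dur26}. It
was recently proved by Ammari and Qiu \cite{AQ26} for all non-negative
masses.

Antunes, Bento and Krej\v ci\v r\'\i k \cite{ABK24} studied the next
eigenvalues numerically, and found that $\lambda_2$ appears to behave like
$\mu_2$. To our knowledge, no case of the analogue of Theorem \ref{thm-1.1}
has been proved. We shall show that if the components of $\Omega$ are simply
connected, then
\begin{equation}\label{eqn-1.a}
\lambda_2(\Omega)^2\,|\Omega|\ge2\pi r_1^2\,,
\end{equation}
where $r_1=1.4346\dots$ is the first positive root of $J_0=J_1$. Equality
holds only for two equal disks. The constant is twice the one obtained from
$\lambda_2\ge\lambda_1$ and the Faber--Krahn inequality. Conformal estimates
for higher eigenvalues, such as those of Martynyuk \cite{Mar26} on the
sphere, cannot yield (\ref{eqn-1.a}), because two hemispheres give the
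smaller value $4\pi$.

We vary the chiral angle, as do Gilkey and Kirsten \cite{GK05}, who build on
\cite{GS83}. They use a chiral gauge transformation to exchange a variation
of the boundary condition for a variation of the operator on a fixed domain,
and they then isolate quantities which are stable under the variation. We
study individual eigenvalues rather than heat traces. Their transformation
absorbs the mass into the chiral angle, and a conformal map turns the shape
of $\Omega$ into a
potential on the unit disk. Our key quantity is a winding number. It
controls the rate at which area can be traded against the angle. Thus the
whole family of chiral bag conditions is needed even to prove
(\ref{eqn-1.a}).

In Section \ref{sect-2}, we state the main theorem and perform the gauge
transformations. Section \ref{sect-3} contains analytic preliminaries. The
stability of the winding number is established in Section \ref{sect-4}, and
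the first eigenvalue is treated in Section \ref{sect-5}. In Section
\ref{sect-6}, we show that a counterexample would give rise to an extremal
one, and in Section \ref{sect-7} we show that no extremal exists. The last
section records what remains open.

\section{Chiral bag boundary conditions}\label{sect-2}
Write $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$, and
regard the outward unit normal $\nu$ as a complex number. For $m\ge0$, set
$$P:=\begin{pmatrix}m&-2i\partial\\-2i\db&-m\end{pmatrix}
\quad\text{and}\quad
\tilde\gamma:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\,.$$
The chiral bag, or quantum dot, boundary condition with angle
$\theta\in\mathbb{R}$ is
$$\psi_2=ie^\theta\nu\,\psi_1\quad\text{on}\quad\partial\Omega\,.$$
The infinite mass condition is the case $\theta=0$. The realization of $P$ on
the spinors in $H^1$ which satisfy this condition is self-adjoint with
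compact resolvent \cite{BFSV17a}. Let $\lambda_k(\Omega)$ be its positive
eigenvalues, repeated according to multiplicity. Our main result is the
following.

\begin{theorem}\label{thm-2.1}
Let $\Omega$ be a bounded open set with smooth boundary whose components are
simply connected. Let $B$ be a disk of area $\frac12|\Omega|$. Assume that
\begin{equation}\label{eqn-2.a}
(\lambda_1(B)^2-m^2)\,|\Omega|<\pi j^2\,.
\end{equation}
Then $\lambda_2(\Omega)\ge\lambda_1(B)$. Equality holds if and only if
$\Omega$ is the union of two disjoint disks of equal area.
\end{theorem}

Condition (\ref{eqn-2.a}) involves only $\theta$ and $m^2|\Omega|$. We shall
see in Remark \ref{rmk-2.3} that it holds if $\theta\le0$ and
$m^2|\Omega|\le2.6$. In particular, Theorem \ref{thm-2.1} contains
(\ref{eqn-1.a}).

Let $P\psi=\lambda\psi$ with $\lambda>0$. Eliminating $\psi_2$ shows that
$\psi_1$ lies in the kernel of the form
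$$t_\lambda(w):=\frac4{\lambda+m}\int_\Omega|\db w|^2
+e^\theta\int_{\partial\Omega}|w|^2-(\lambda-m)\int_\Omega|w|^2\,;$$
this reduction is taken from \cite{ABLO21,DMS25}. It follows that
$\lambda>m$. Set
$$E:=\sqrt{\lambda^2-m^2},\qquad
e^\tau:=\sqrt{\frac{\lambda+m}{\lambda-m}},\qquad s:=e^{\theta+\tau}\,.$$
The chiral gauge transformation $\psi=e^{\tau\tilde\gamma/2}\psi'$ produces
an eigenspinor $\psi'$ of the massless operator, with eigenvalue $E$ and with
angle $\theta+\tau$. Suppose that $\Omega$ is simply connected. Let $\DD$ be
the unit disk, let $\TT:=\partial\DD$, and let $F:\DD\to\Omega$ be a
conformal map. Put
$$f:=EF',\qquad V:=|f|,\qquad u:=f^{1/2}\,\psi_1'\circ F,\qquad
v:=-i\bar f^{1/2}\,\psi_2'\circ F\,.$$
The problem then becomes
\begin{equation}\label{eqn-2.b}
2\db u=-Vv\quad\text{and}\quad2\partial v=Vu\quad\text{in }\DD,
\qquad v=szu\quad\text{on }\TT\,.
\end{equation}

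We must allow maps $F$ which are neither injective nor smooth up to the
boundary. A {\it weight} is a function $V=|f|$, where $f$ is holomorphic and
nowhere zero on $\DD$ and
$$\area(V):=\int_\DD V^2<\infty\,.$$
We say that $V$ is {\it regular} if $f$ is of class $C^1$ and nowhere zero on
$\overline\DD$. Smooth domains give regular weights, with
$\area(V)=E^2|\Omega|$. Let $\mathcal{H}^2$ be the Hardy space of $\DD$.
Define
\begin{gather*}
X:=\mathcal{H}^2+W^{1,4/3}(\DD),\qquad
\mathcal{D}_V:=\{u\in X:V^{-1/2}\db u\in L^2\},\\
q_{V,s}(u):=\int_\DD\left\{4V^{-1}|\db u|^2-V|u|^2\right\}
+s\int_\TT|u|^2\quad\text{for }u\in\mathcal{D}_V\,.
\end{gather*}
Each of the three integrals in $q_{V,s}$ is conformally invariant if we
transform $V$ to $|\Gamma'|\,V\circ\Gamma$ and $u$ to
$(\Gamma')^{1/2}u\circ\Gamma$. Let $n(V,s)$ be the maximal dimension of a
subspace of $\mathcal{D}_V$ on which $q_{V,s}\le0$.

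The ratio $J_1/J_0$ increases from $0$ to $\infty$ on $(0,j)$. Let $r(s)$ be
the inverse function, and set
$$A(s):=\pi r(s)^2\,.$$
Thus $A$ increases from $0$ to $\pi j^2$. We shall prove:

\begin{theorem}\label{thm-2.2}
Let $V$ be a weight and let $s>0$.
\begin{enumerate}
\item If $n(V,s)\ge1$, then $\area(V)\ge A(s)$. If equality holds and $V$
arises from a smooth domain, then that domain is a disk.
\item If $n(V,s)\ge2$ and $2A(s)<\pi j^2$, then $\area(V)>2A(s)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-2.1}, assuming Theorem \ref{thm-2.2}]
Let $\Omega_0$ be a smooth simply connected domain, and form $V$ and $s$ from
a number $\lambda>m$ as above. We have $q_{V,s}(u)=(\lambda+m)t_\lambda(w)$
for $u=f^{1/2}w\circ F$. The eigenvalues of the form $t_\lambda$ are strictly
decreasing functions of $\lambda$. An eigenvalue of $P$ of multiplicity $d$
is a zero of at least $d$ of these functions. Consequently
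\begin{equation}\label{eqn-2.c}
\lambda_k(\Omega_0)\le\lambda\quad\text{implies}\quad n(V,s)\ge k\,.
\end{equation}

As $\lambda$ increases, $E$ increases and $s$ does not increase. There is
thus a unique $\lambda>m$ with $E^2|B|=A(s)$, and we fix this value. It is
an eigenvalue of $B$, with $u=J_0(r(s)|z|)$. By (\ref{eqn-2.c}) and Assertion
(1), $B$ has no smaller positive eigenvalue. Hence $\lambda=\lambda_1(B)$,
and (\ref{eqn-2.a}) says that $2A(s)<\pi j^2$.

Suppose that $\lambda_2(\Omega)\le\lambda$. If a single component $\Omega_0$
had $\lambda_2(\Omega_0)\le\lambda$, then Assertion (2) would give
$|\Omega_0|>2|B|=|\Omega|$, which is false. So two components have first
eigenvalue at most $\lambda$. By Assertion (1), each has area at least $|B|$.
They therefore exhaust $\Omega$ and are both disks of area $|B|$. For such a
set, $\lambda_2=\lambda$.
\end{proof}

\begin{remark}\label{rmk-2.3}\rm
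Condition (\ref{eqn-2.a}) means that $s<s_0$, where $r(s_0)=j/\sqrt2$ and
$s_0=1.452\dots$. If $\rho$ is the radius of $B$, then
$m\rho=r(s)\sinh(\log s-\theta)$. For $\theta\le0$ and $s\ge s_0$ this gives
$m\rho>0.649$, and hence $m^2|\Omega|>2.6$. For $m=0$ the condition is simply
$e^\theta<s_0$.
\end{remark}

\section{The boundary value problem on the disk}\label{sect-3}
Let $\mathcal{C}g(z):=\frac1{2\pi}\int_\DD g(\zeta)(z-\zeta)^{-1}$, so that
$2\db\mathcal{C}g=g$. This operator is bounded from $L^p$ to $W^{1,p}$ for
$1<p<\infty$, and $\mathcal{C}g|_\TT$ has only negative Fourier modes. Every
$u\in X$ is uniquely of the form $h+\mathcal{C}g$ with $h\in\mathcal{H}^2$
and $g\in L^{4/3}$. We may therefore norm $X$ by
$\|u\|_X:=\|u\|_{L^2(\TT)}+\|\db u\|_{L^{4/3}}$.

Let $q\ge2$, and let $\mu$ be a measure on $\DD$ which gives mass at most
$C\rho^{q/2}$ to every disk of radius $\rho$. Then
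$\mathcal{H}^2\subset L^q(\mu)$ by \cite{Dur69}, and
$\mathcal{C}:L^{4/3}\to L^q(\mu)$ is bounded by \cite{Ada71}. In particular,
\begin{equation}\label{eqn-3.a}
\int_\DD|u|^4\le C\|u\|_X^4\quad\text{and}\quad
\int_\DD|u|^3(1-|z|^2)^{-1/2}\le C\|u\|_X^3\,.
\end{equation}

The map $(h,\eta)\mapsto h+\mathcal{C}(V^{1/2}\eta)$ identifies
$\mathcal{D}_V$ with the fixed Hilbert space $\mathcal{H}^2\oplus L^2$. By
(\ref{eqn-3.a}) and H\"older's inequality, $q_{V,s}$ becomes a bounded form
on this space which depends norm continuously on $V\in L^2$. The form
$\int V|u|^2$ is compact, since bounded subsets of $X$ are bounded in $L^4$
and precompact in $L^2_{\rm loc}$.

\begin{lemma}\label{lem-3.1}
Let $u\in\mathcal{D}_V$ and let $v:=-2V^{-1}\db u$. Then $u$ is in the kernel
of $q_{V,s}$ if and only if $\bar v\in X$ and (\ref{eqn-2.b}) holds. In this
case:
\begin{enumerate}
\item $u$ and $v$ are real analytic in $\DD$, and belong to $W^{1,p}(\DD)$
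for all $p<2$.
\item If $V\in L^4$, then $u,v\in W^{1,4}(\DD)\subset C(\overline\DD)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bar v_0,w\in X$ we have Green's formula
$$\int_\DD v_0\,\overline{2\db w}+\int_\DD(2\partial v_0)\bar w
=\int_\TT\bar zv_0\bar w\,.$$
It shows that solutions of (\ref{eqn-2.b}) lie in the kernel. Conversely, let
$u$ be in the kernel and let $v_0:=\overline{\mathcal{C}(V\bar u)}$. Then
$$\int_\DD(v-v_0)\overline{2\db w}=\int_\TT(su-\bar zv_0)\bar w
\quad\text{for all}\quad w\in\mathcal{D}_V\,.$$
Taking $w\in\mathcal{H}^2$ shows that $su-\bar zv_0=\bar z\bar k$ on $\TT$
for some $k\in\mathcal{H}^2$. Green's formula for $\bar k$ then gives
$v=v_0+\bar k$. This proves (\ref{eqn-2.b}). Separating Fourier modes in the
boundary condition yields
\begin{equation}\label{eqn-3.b}
\begin{aligned}
u(z)&=\frac1{2\pi}\int_\DD\left\{\frac{u(\zeta)}{s(1-z\bar\zeta)}
-\frac{v(\zeta)}{z-\zeta}\right\}V(\zeta),\\
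v(z)&=\frac1{2\pi}\int_\DD\left\{\frac{u(\zeta)}{\bar z-\bar\zeta}
-\frac{s\,v(\zeta)}{1-\bar z\zeta}\right\}V(\zeta)\,.
\end{aligned}
\end{equation}
Write this as $\Psi=G_s(V\Psi)$, where $\Psi=(u,v)$. The operator $G_s$ is
bounded from $L^p$ to $W^{1,p}$ for $1<p<\infty$.

Fix $4<p<\infty$. Decompose $V=V'+V''$, where $V''$ is bounded and
$\|V'\|_{L^2}$ is so small that $G_sV'$ is a contraction on both $L^4$ and
$L^p$. Since $\Psi\in L^4$ and $G_s(V''\Psi)$ is bounded, we see that
$\Psi\in L^p$. Both assertions now follow from (\ref{eqn-3.b}) and from
interior elliptic regularity.
\end{proof}

We say that $V$ is {\it subcritical} if $n(V,S)=0$ for some $S$. In that case
$q_{V,S}$ is an equivalent inner product on $\mathcal{D}_V$. Consider the
operator which represents $\int_\TT|u|^2$ in this inner product. Since
$S\int_\TT|u|^2\le q_{V,S}(u)+\int V|u|^2$, its essential spectrum lies in
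$[0,1/S]$. Testing on $\mathcal{H}^2$ shows that it has infinitely many
eigenvalues above $1/S$. We write them as $1/(S-s_k)$, where
$$s_1(V)\ge s_2(V)\ge\dots>0\,.$$
These are the values of $s$ for which (\ref{eqn-2.b}) has a non-zero
solution, and $n(V,s)$ is the number of $k$ with $s_k\ge s$. They depend
continuously on $V\in L^2$. The corresponding functions $u_k$ may be chosen
orthonormal in $L^2(\TT)$, and then
\begin{equation}\label{eqn-3.c}
q_{V,s}\Big(\sum c_ku_k\Big)=\sum(s-s_k)|c_k|^2\,.
\end{equation}

Carleman's inequality \cite{Car21} states that
$(\int_{\partial U}|h|)^2\ge4\pi\int_U|h|^2$ for $h$ holomorphic near the
closure of a smooth Jordan domain $U$. Filling holes and adding components,
we obtain
\begin{equation}\label{eqn-3.d}
\Big(\int_{\partial U}V\Big)^2\ge4\pi\int_UV^2
\end{equation}
for all smooth $U\Subset\DD$. The Faber--Krahn inequality therefore holds for
the metric $V^2|dz|^2$; see \cite{Ban80}. We use it in the following form:
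\begin{equation}\label{eqn-3.e}
\area(V)<\pi j^2\quad\text{implies}\quad
\int_\DD|\nabla w|^2>\int_\DD V^2|w|^2
\end{equation}
for every non-zero $w\in H^1_0(\DD)$ with compact support, and for every
non-zero $w\in H_0^1(\DD)$ if $V$ is regular.

\begin{lemma}\label{lem-3.2}
A regular weight with $\area(V)<\pi j^2$ is subcritical.
\end{lemma}

\begin{proof}
Otherwise there are $u_S$ with $q_{V,S}(u_S)\le0$ and $\int V|u_S|^2=1$ for
all $S$. A weak limit $u$ as $S\to\infty$ is non-zero, vanishes on $\TT$, and
satisfies $\int4V^{-1}|\db u|^2\le\int V|u|^2$. Thus
$u=\mathcal{C}(2\db u)\in H^1_0$, and $w=f^{-1/2}u$ contradicts
(\ref{eqn-3.e}).
\end{proof}

Set $V_t(z):=V(tz)$ for $0\le t\le1$. These weights are regular for $t<1$,
and they form a continuous path in $L^p$ whenever $V\in L^p$ and $p<\infty$.
Since $V^2$ is subharmonic, $\area(V_t)\le\area(V)$.

We conclude this section with some properties of the function $A$. Set
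$x(s):=r(s)(s+s^{-1})$.

\begin{lemma}\label{lem-3.3}
We have $x\ge2$ and
\begin{equation}\label{eqn-3.f}
A'(s)=\frac{(2\pi r)^2}{(1+s^2)2\pi r-2\pi s}
=\frac{2\pi s}{(1+s^2)^2}\cdot\frac{x^2}{x-1}\,.
\end{equation}
If $2A(s)<\pi j^2$, then $x^2<6(x-1)$.
\end{lemma}

\begin{proof}
Equation (\ref{eqn-3.f}) follows from $ds/dr=1+s^2-s/r$. Let $j_{l,k}$ be the
positive zeros of $J_l$. By \cite{Wat44}, we have $\sum j_{0,k}^{-2}=\frac14$,
$\sum j_{1,k}^{-2}=\frac18$, and
$$x=\frac{rJ_1(r)}{J_0(r)}+\frac{rJ_0(r)}{J_1(r)}
=2+\sum_k\frac{2r^2}{j_{0,k}^2-r^2}-\sum_k\frac{2r^2}{j_{1,k}^2-r^2}\,.$$
Since $j_{0,k}<j_{1,k}$, we have $x\ge2$. If $2r^2<j^2$, then the first sum
is at most $r^2$ and the second is at least $r^2/4$. Thus
$2\le x\le2+\frac38j^2<3+\sqrt3$, and so $x^2<6(x-1)$.
\end{proof}

\section{Stability of the winding number}\label{sect-4}
Throughout this section, $V\in L^4$ and $\area(V)<\pi j^2$. Let $(u,v)$ be a
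non-zero solution of (\ref{eqn-2.b}). We write gradients as complex numbers,
so that $\nabla=2\db$. Since $2\partial(\bar uv)=V(|u|^2-|v|^2)$ is real,
there is a real function $\varphi\in C^1(\overline\DD)$ with
\begin{equation}\label{eqn-4.a}
\nabla\varphi=-\bar uv\quad\text{and}\quad
\Delta\varphi=V(|v|^2-|u|^2)\,.
\end{equation}
This is the stream function of the Dirac current. On $\TT$ we have
$\nabla\varphi=-s|u|^2z$. We may therefore normalize $\varphi$ to vanish
on $\TT$.

\begin{lemma}\label{lem-4.1}
If $\varphi\ge0$, then $u$ has no zero on $\TT$.
\end{lemma}

\begin{proof}
Suppose that $u(p)=0$ with $p\in\TT$. Extend $\Psi:=(u,\bar v)$ to $|z|>1$ by
$$\Psi(z):=\Big(\frac{v(1/\bar z)}{sz},\ \frac sz\,\overline{u(1/\bar z)}\Big)\,.$$
By (\ref{eqn-2.b}), $\Psi$ is of class $W^{1,4}$ near $p$, and
$\db\Psi=M\Psi$ for a matrix $M\in L^4$. By the Carleman similarity principle
\cite[Theorem 2.2]{FHS95}, $\Psi$ is locally the product of a continuous
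invertible matrix and a holomorphic vector. The latter is not identically
zero, since $u$ and $v$ are analytic in $\DD$. Hence
$\Psi=(z-p)^k\{(c_1,c_2)+o(1)\}$, where $k\ge1$ and $(c_1,c_2)\ne0$. The
boundary condition gives $|c_2|=s|c_1|$. Integrating (\ref{eqn-4.a}), we find
$$\varphi=-(2k+1)^{-1}\Re\{c_1c_2(z-p)^{2k+1}\}+o(|z-p|^{2k+1})\,.$$
Since $2k+1\ge3$, this function takes negative values in $\DD$.
\end{proof}

The next proof adapts Kneser's argument for harmonic mappings \cite{Kne26}.

\begin{lemma}\label{lem-4.2}
Assume that $\varphi\ge0$ and that $u|_\TT$ has winding number
$N\in\{0,1\}$. Then $u$ has exactly $N$ zeros in $\DD$, and $\varphi>0$ in
$\DD$.
\end{lemma}

\begin{proof}
Let $w:=f^{-1/2}u$ and let $\chi:=\frac12|w|^2-\varphi$. By (\ref{eqn-2.b}),
$-\Delta w=V^2w$ and $\nabla\varphi=2\bar w\db w$. Consequently
\begin{equation}\label{eqn-4.b}
\nabla\chi=-i|w|^2\nabla\arg w\quad\text{where}\quad w\ne0\,.
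\end{equation}
The submean value inequality shows that $(1-|z|)V\to0$ as $|z|\to1$. We also
have $\varphi=O(1-|z|)$, and $|u|$ is bounded below near $\TT$. Hence there
is $r_0<1$ so that $\chi>0$ for $r_0\le|z|<1$. At every zero of $w$ we have
$\chi=-\varphi\le0$.

Choose a regular value $\delta$ of $\chi$ with
$0<\delta<\min_{|z|=r_0}\chi$. The set $U:=\{|z|<r_0,\ \chi<\delta\}$
contains all the zeros of $w$. By (\ref{eqn-4.b}), $\arg w$ is strictly
increasing along each component of the oriented boundary $\partial U$. The
total increase is $2\pi N$. If $N=0$, then $U$ is empty and $w$ has no zeros.

Let $N=1$. Then $\partial U$ is a single curve and $U$ is a topological disk.
For $\gamma\in\mathbb{R}$, the function $w_\gamma:=\Im(e^{-i\gamma}w)$ is
positive on one arc of $\partial U$, negative on another, and zero at their
two endpoints. By (\ref{eqn-3.e}), every nodal domain of $w_\gamma$ in $U$
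must reach one of these arcs. So there is exactly one nodal domain of each
sign.

It follows that $w_\gamma$ and $\nabla w_\gamma$ have no common zero in $U$.
Indeed, the leading Taylor polynomial at such a point is harmonic of degree
at least $2$, and gives at least four sectors of alternating sign. A Jordan
curve through the point which joins two positive sectors within the positive
nodal domain would then disconnect the negative one.

Since $\gamma$ is arbitrary, $\nabla\arg w\ne0$ at the points of $U$ where
$w\ne0$. At a zero $p$ we have $w=a(z-p)+b\overline{(z-p)}+\dots$ with
$|a|\ne|b|$, and the Hessian of $\chi$ is $(|a|^2-|b|^2)\operatorname{Id}$.
Thus the critical points of $\chi$ in $U$ are the zeros of $w$, and each has
index $+1$. By the Poincar\'e--Hopf theorem there is exactly one. It is the
minimum of $\chi$, so $|a|>|b|$.

Finally, suppose that $\varphi(p)=0$ for some $p\in\DD$, so that $p$ is a
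minimum of $\varphi$. If $u(p)\ne0$, then (\ref{eqn-4.a}) gives $v(p)=0$ and
$\Delta\varphi(p)<0$, which is impossible. So $p$ is the zero found above,
and
$$\varphi=|b|^2|z-p|^2+\Re\{a\bar b(z-p)^2\}+o(|z-p|^2)\,.$$
Since $|a|>|b|$, this forces $b=0$, that is, $v(p)=0$. Then $|v|\le C|u|$
near $p$, and so $\Delta\varphi\le C'|\nabla\varphi|$ there. By the strong
minimum principle, $\varphi$ vanishes near $p$. Then $v$, and hence $u$,
vanishes near $p$. This contradicts $a\ne0$.
\end{proof}

\begin{theorem}\label{thm-4.3}
Let $V\in L^4$ be a subcritical weight with $\area(V)<\pi j^2$. Then:
\begin{enumerate}
\item $s_1(V)>s_2(V)>s_3(V)$.
\item For $k=1,2$, the function $u_k$ has no zero on $\TT$, has winding
number $k-1$ on $\TT$, and has exactly $k-1$ zeros in $\DD$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the weights $V_t$ are subcritical, by Lemma \ref{lem-3.2}. Fix
$k\in\{1,2\}$. Let $Z\subset[0,1]\times C(\overline\DD,\mathbb{C}^2)$ be the
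set of $(t,u,v)$ such that $(u,v)$ has supremum norm $1$ and solves
(\ref{eqn-2.b}) with weight $V_t$ and with $s=s_k(V_t)$. By (\ref{eqn-3.b}),
$Z$ is compact. Its fibers over $[0,1]$ are unit spheres of non-zero complex
vector spaces. Hence $Z$ is connected.

Let $Z_0\subset Z$ be the subset on which $\varphi>0$ in $\DD$ and $u|_\TT$
is nowhere zero with winding number $k-1$. By (\ref{eqn-4.a}), the function
$\varphi\in C^1(\overline\DD)$ depends continuously on $(u,v)$. On $Z_0$ its
normal derivative is negative, so $Z_0$ is open. Lemmas \ref{lem-4.1} and
\ref{lem-4.2} show that $Z_0$ is closed.

The weight $V_0$ is a constant $R<j$. In polar coordinates $z=re^{i\omega}$,
separation of variables gives the solutions
$$u=J_l(Rr)e^{il\omega},\qquad v=J_{l+1}(Rr)e^{i(l+1)\omega},\qquad
s=J_{l+1}(R)/J_l(R)\,.$$
Here $s>0$ exactly when $l\ge0$. In that range
$s=\sum_i2R/(j_{l,i}^2-R^2)$ is strictly decreasing in $l$, and
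$\partial_r\varphi<0$ for $0<r\le1$. Thus $s_k(V_0)$ corresponds to $l=k-1$,
and $Z_0$ is not empty. Consequently $Z_0=Z$.

Assertion (2) follows by setting $t=1$ and using Lemma \ref{lem-4.2}. A space
of solutions of dimension at least $2$ would contain a non-zero element with
$u(1)=0$. This proves Assertion (1).
\end{proof}

\begin{remark}\rm
In the formal limit $s\to0$, the function $u$ is holomorphic, and the link
between the index of an eigenfunction and its zeros goes back to Fisher and
Micchelli \cite{FM80}. Positivity estimates for the first eigenspinor are
central in \cite{AQ26}. Upper bounds for the number of zeros of the whole
spinor are given in \cite{Zha26}.
\end{remark}

\section{The first eigenvalue}\label{sect-5}
In this section we prove Theorem \ref{thm-2.2} (1). For domains with
$\theta=0$, this is the theorem of Ammari and Qiu \cite{AQ26}. We need it for
all weights and all $s$, so we include a proof. It uses the level sets of the
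Gauss map of the surface which the spinor defines; Equation (\ref{eqn-5.a})
below is a form of Kenmotsu's formula \cite{Ken79}.

\begin{proof}[Proof of Theorem \ref{thm-2.2} (1)]
Assume first that $V$ is regular. We may suppose that $\area(V)<\pi j^2$.
Since $A$ is increasing, we may also suppose that $s=s_1(V)$. Let $(u,v)$ be
the corresponding solution. By Theorem \ref{thm-4.3}, $g:=v/\bar u$ is
continuous on $\overline\DD$. On $\TT$ it has modulus $s$ and winding number
$1$. We compute:
\begin{equation}\label{eqn-5.a}
2\partial g=V(1+|g|^2)\,u/\bar u\,.
\end{equation}

For $0<\sigma<s$, let $U_\sigma:=\{|g|<\sigma\}\Subset\DD$ and set
$$a(\sigma):=\int_{U_\sigma}V^2,\qquad
\ell(\sigma):=\int_{\partial U_\sigma}V,\qquad b:=1+\sigma^2\,.$$
Let $\sigma$ be a regular value of $|g|$, and let $\partial_T$ denote the
derivative along $\partial U_\sigma$ with respect to arc length. On this
curve, (\ref{eqn-5.a}) gives
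$\big|\nabla|g|\big|+\sigma\,\partial_T\arg g\le|2\partial g|=bV$. The
winding number of $g$ along $\partial U_\sigma$ is $1$. Thus
$$0<\int_{\partial U_\sigma}\big|\nabla|g|\big|\le b\ell-2\pi\sigma\,.$$
By the coarea formula and the Cauchy--Schwarz inequality,
$$a'(\sigma)\ge H(\ell):=\frac{\ell^2}{b\ell-2\pi\sigma}
\quad\text{for almost all }\sigma\,.$$

Let $\ell_*:=2\pi r(\sigma)$. By Lemma \ref{lem-3.3}, $A'(\sigma)=H(\ell_*)$
and $\ell_*\ge4\pi\sigma/b$. The function $H$ satisfies $H'\le1/b$, and it is
strictly increasing for $\ell\ge4\pi\sigma/b$. By (\ref{eqn-3.d}),
$\ell^2\ge4\pi a$, so $\ell_*-\ell\le2(A-a)_+/r(\sigma)$. Consequently
$$(A-a)'\le\frac{(\ell_*-\ell)_+}b\le\frac{2(A-a)_+}{b\,r(\sigma)}
\le\frac{(A-a)_+}\sigma\,.$$
Since $a$ is non-decreasing, this also holds in the sense of distributions.
Hence $(A-a)_+/\sigma$ is non-increasing. It tends to $0$ as $\sigma\to0$,
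because $A=O(\sigma^2)$. We conclude that $a\ge A$, and so
$\area(V)\ge A(s)$.

We now know that $\ell\ge\ell_*$ and $a'\ge A'$ almost everywhere. If
$\area(V)=A(s)$, it follows that $a=A$ and $\ell=\ell_*$ almost everywhere.
When $V$ arises from a smooth domain, almost all the sets $F(U_\sigma)$ then
give equality in the isoperimetric inequality. Their union is a disk of full
measure in the domain, so the domain is a disk.

Finally, let $V$ be any weight with $n(V,s)\ge1$. For $\varepsilon>0$, the
form $q_{(1+\varepsilon)V,s}$ takes a negative value. By continuity, so does
the form of the regular weight $(1+\varepsilon)V_t$ for $t$ close to $1$.
Thus $(1+\varepsilon)^2\area(V)\ge A(s)$. Let $\varepsilon\to0$.
\end{proof}

In particular, {\it every} weight with $\area(V)<\pi j^2$ is subcritical.

\section{Existence of an extremal weight}\label{sect-6}
Fix $\bar s$ with $2A(\bar s)<\pi j^2$. We say that a pair $(V,s)$ is
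{\it admissible} if $0<s\le\bar s$ and $n(V,s)\ge2$. Set
$$\Phi(V,s):=\area(V)-2A(s)\,.$$
We use concentration-compactness \cite{Lio85} for the action of the M\"obius
group.

\begin{lemma}\label{lem-6.1}
If $\Phi\le0$ for some admissible pair, then $\Phi$ attains its infimum over
the admissible pairs.
\end{lemma}

\begin{proof}
We may assume that the infimum is negative. Let $(V_n,\sigma_n)$ be a
minimizing sequence. We pass to subsequences without further comment. The
areas are bounded, and $\sigma_n\to s>0$.

Let $B(z,R)$ denote a hyperbolic ball, and let $W_n:=(1-|z|^2)V_n$. The
submean value inequality and conformal invariance give
$W_n(z)^2\le C\int_{B(z,1)}V_n^2$. Thus a maximal $2$-separated subset of
$\{W_n\ge\delta\}$ has at most $C\delta^{-2}$ points. Choose such subsets for
$\delta=1,\frac12,\frac13,\dots$. By a diagonal argument, we may arrange
these points into countably many sequences indexed by $n$ whose mutual
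distances converge in $[0,\infty]$. Call two sequences equivalent if the
limit is finite, and select one sequence $z_n^i$ from each class. Then:
\begin{enumerate}
\item For $i\ne k$, the distance from $z_n^i$ to $z_n^k$ tends to infinity.
\item For each $\delta>0$ there are $I$ and $R$ so that, for large $n$, we
have $W_n<\delta$ outside $\bigcup_{i\le I}B(z_n^i,R)$.
\end{enumerate}
Let $\Gamma_n^i$ be an automorphism of $\DD$ with $\Gamma_n^i(0)=z_n^i$. By
the theorems of Montel and Hurwitz, the transforms of $V_n$ under
$\Gamma_n^i$ converge locally uniformly to a weight $V^i$. By (1),
\begin{equation}\label{eqn-6.a}
\sum_i\area(V^i)\le\lim\area(V_n)\,.
\end{equation}

Choose linear maps $c\mapsto u_n(c)$ from $\mathbb{C}^2$ to
$\mathcal{D}_{V_n}$ with $q_{V_n,\sigma_n}(u_n(c))\le0$ and
$\int V_n|u_n(c)|^2=|c|^2$. The transforms of $u_n(c)$ under $\Gamma_n^i$ are
bounded in $X$. They converge weakly in $X$, and strongly in
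$L^2_{\rm loc}$, to limits $u^i(c)$ which are linear in $c$. We suppress $c$
from the notation. By (1) and lower semicontinuity,
$$\sum_i\int_\DD\frac{|\db u^i|^2}{V^i}\le\liminf\int_\DD\frac{|\db u_n|^2}{V_n}
\quad\text{and}\quad
\sum_i\int_\TT|u^i|^2\le\liminf\int_\TT|u_n|^2\,.$$
The second estimate is Bessel's inequality: the automorphisms
$(\Gamma_n^i)^{-1}\Gamma_n^k$ act unitarily on $L^2(\TT)$, and these unitary
operators tend weakly to zero for $i\ne k$. By H\"older's inequality and
(\ref{eqn-3.a}),
$$\int_{W_n<\delta}V_n|u_n|^2\le(\delta\area(V_n))^{1/3}
\Big(\int_\DD|u_n|^3(1-|z|^2)^{-1/2}\Big)^{2/3}\le C\delta^{1/3}|c|^2\,.$$
Together with (1) and (2), this shows that $\sum_i\int V^i|u^i|^2=|c|^2$.
Consequently $u^i\in\mathcal{D}_{V^i}$, and
$$\sum_iq_{V^i,s}(u^i(c))\le0\quad\text{for all}\quad c\in\mathbb{C}^2\,.$$

If $n(V^i,s)\ge1$ for two indices $i$, then (\ref{eqn-6.a}) and Theorem
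\ref{thm-2.2} (1) give $\lim\Phi(V_n,\sigma_n)\ge0$, which is false. So all
the forms $q_{V^i,s}$ except one, say the first, are positive definite. Then
$q_{V^1,s}(u^1(c))\le0$ for all $c$. If $u^1(c)=0$, then all the $u^i(c)$
vanish, and so $c=0$. Thus $n(V^1,s)\ge2$. By (\ref{eqn-6.a}), the pair
$(V^1,s)$ is a minimizer.
\end{proof}

\section{Varying the chiral angle}\label{sect-7}
Suppose that Theorem \ref{thm-2.2} (2) fails for $s=\bar s$. By Lemma
\ref{lem-6.1}, there is a minimizer $(V,s)$ with $\Phi(V,s)\le0$. Then
$\area(V)<\pi j^2$, so $V$ is subcritical. We have $s=s_2(V)$, since
otherwise we could replace $V$ by $(1-\varepsilon)V$. We shall shrink the
disk and compensate by lowering $s$.

Let $\mathcal{E}$ be the span of $u_1$ and $u_2$. For $w\in\mathcal{E}$, set
$v_w:=-2V^{-1}\db w$. Let $\xi$ be a smooth positive function on $\TT$. In
polar coordinates $z=re^{i\omega}$, let
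$$D_\varepsilon:=\{r<1-\varepsilon\xi(\omega)\}\quad\text{and}\quad
C_\varepsilon:=\DD\setminus D_\varepsilon\,.$$
A conformal map from $\DD$ onto $D_\varepsilon$ transforms $V$ into a weight
of area $\area(V)-\int_{C_\varepsilon}V^2$. The associated form, evaluated on
the transform of $w\in\mathcal{E}$, is
$$q^\varepsilon_\sigma(w):=\int_{D_\varepsilon}V(|v_w|^2-|w|^2)
+\sigma\int_{\partial D_\varepsilon}|w|^2\,.$$
Minimality therefore shows that, for $0\le\delta<s$,
\begin{equation}\label{eqn-7.a}
q^\varepsilon_{s-\delta}\le0\text{ on }\mathcal{E}\quad\text{implies}\quad
\int_{C_\varepsilon}V^2\le2A(s)-2A(s-\delta)\,.
\end{equation}
Since $2\db=e^{i\omega}(\partial_r+ir^{-1}\partial_\omega)$, we also have
\begin{equation}\label{eqn-7.b}
\partial_r|w|^2=-2V\Re(e^{-i\omega}\bar wv_w)
+2r^{-1}\Im(\bar w\,\partial_\omega w)\,.
\end{equation}

We first use these formulas to improve the regularity of $V$.

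\begin{lemma}\label{lem-7.1}
The function $Y(r):=\int_0^{2\pi}V(re^{i\omega})^2d\omega$ is bounded, and
$V\in L^4$.
\end{lemma}

\begin{proof}
Let $w\in\mathcal{E}$ with $\int_\TT|w|^2=1$, and let $\frac12\le r<1$. By
Lemma \ref{lem-3.1} (1), $w$ and $v_w$ belong to $L^{10}(\DD)$, and their
$L^4$ norms on the circles $|z|=r$ are bounded. Carleman's inequality for
$f^2$ gives
\begin{equation}\label{eqn-7.c}
\int_{|z|<r}V^4\le CY(r)^2\,.
\end{equation}
By Stokes' theorem and H\"older's inequality,
\begin{eqnarray*}
\int_0^{2\pi}\Im(\bar w\,\partial_\omega w)d\omega
&=&2\int_{|z|<r}(|\partial w|^2-|\db w|^2)
\ \ge\ -\frac12\int_{|z|<r}V^2|v_w|^2\\
&\ge&-C\|V\|_{L^{5/2}(|z|<r)}^2\ \ge\ -CY(r)^{2/5}\,.
\end{eqnarray*}
In the last step we interpolated between $L^2$ and $L^4$. Equation
(\ref{eqn-7.b}) now yields
$$\partial_r\int_0^{2\pi}|w|^2d\omega\ge-C(1+Y(r)^{1/2})\,.$$

Take $\xi=1$. Using (\ref{eqn-3.c}), we find for $0\le\delta<s$ that
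$$q^\varepsilon_{s-\delta}(w)\le-\delta
+C\int_{1-\varepsilon}^1(1+Y^{1/2})dr\,.$$
The integral tends to $0$ with $\varepsilon$. Hence (\ref{eqn-7.a}) gives
$$\int_{1-\varepsilon}^1Y\,r\,dr\le C\int_{1-\varepsilon}^1(1+Y^{1/2})dr$$
for small $\varepsilon$. Since $Y$ is non-decreasing, it must be bounded. By
(\ref{eqn-7.c}), $V\in L^4$.
\end{proof}

Theorem \ref{thm-4.3} now applies. Thus $s_1>s$, and $u:=u_2$ is nowhere zero
on $\TT$, with winding number $1$. We write
$\int_\TT\xi\Im(\bar u\,\partial_\omega u)$ for the imaginary part of the
pairing of $\xi\bar u\in H^{1/2}(\TT)$ with
$\partial_\omega u\in H^{-1/2}(\TT)$.

\begin{lemma}\label{lem-7.2}
For every smooth positive function $\xi$ on $\TT$,
$$s\int_\TT\xi\left\{|u|^2+2\Im(\bar u\,\partial_\omega u)\right\}
\le\frac12A'(s)(1+s^2)^2\int_\TT\xi|u|^4\,.$$
\end{lemma}

\begin{proof}
Let $\Delta_\varepsilon:=q^\varepsilon_s-q_{V,s}$, regarded as a form on
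$\mathcal{E}$. The element of arc length on $\partial D_\varepsilon$ is
$(r+O(\varepsilon^2))d\omega$. We integrate $\partial_r(r|w|^2)$ over
$C_\varepsilon$ and use (\ref{eqn-7.b}) to see:
\begin{eqnarray*}
\Delta_\varepsilon(w)&=&\int_{C_\varepsilon}
V\left\{|w|^2-|v_w|^2+2s\Re(e^{-i\omega}\bar wv_w)\right\}\\
&&-\,s\iint_{C_\varepsilon}
\left\{|w|^2+2\Im(\bar w\,\partial_\omega w)\right\}dr\,d\omega
+O(\varepsilon^2)\,.
\end{eqnarray*}
The functions $w$ and $v_w$ are continuous on $\overline\DD$, and
$\int_{C_\varepsilon}V=O(\varepsilon)$ by Lemma \ref{lem-7.1}. So the first
integral is $O(\varepsilon)$.

In the second integral, substitute $r=1-\varepsilon t\xi(\omega)$ with
$0<t<1$. Replacing $\partial_\omega$ by the derivative at fixed $t$ causes an
error $O(\varepsilon\int_{C_\varepsilon}|\nabla w|)=o(\varepsilon)$. Since
$w\in H^1(\DD)$, its restrictions to the curves $t=\text{const}$ converge to
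$w|_\TT$ in $H^{1/2}(\TT)$, uniformly in $t$. The second integral is
therefore
$$\varepsilon\int_\TT\xi\left\{|w|^2+2\Im(\bar w\,\partial_\omega w)\right\}
+o(\varepsilon)\,.$$
In particular, $\Delta_\varepsilon=O(\varepsilon)$ on $\mathcal{E}$. The same
computation shows that
$\int_{\partial D_\varepsilon}|w|^2=\int_\TT|w|^2+O(\varepsilon)$. For $w=u$
we have $v_u=szu$ on $\TT$, and thus
\begin{equation}\label{eqn-7.d}
\Delta_\varepsilon(u)=(1+s^2)\int_{C_\varepsilon}V|u|^2
-\varepsilon s\int_\TT\xi\left\{|u|^2+2\Im(\bar u\,\partial_\omega u)\right\}
+o(\varepsilon)\,.
\end{equation}

If $\delta=O(\varepsilon)$, then by (\ref{eqn-3.c}) the matrix of
$q^\varepsilon_{s-\delta}$ in the basis $\{u_1,u_2\}$ is
$$\begin{pmatrix}s-s_1+O(\varepsilon)&O(\varepsilon)\\
O(\varepsilon)&\Delta_\varepsilon(u)-\delta+O(\varepsilon^2)\end{pmatrix}\,.$$
Since $s_1>s$, this is negative definite for
$\delta=\Delta_\varepsilon(u)_++C\varepsilon^2$ if $C$ is large and
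$\varepsilon$ is small. Let $\kappa:=2A'(s)$. By (\ref{eqn-7.a}),
$$\int_{C_\varepsilon}V^2\le\kappa\,\Delta_\varepsilon(u)_++O(\varepsilon^2)\,.$$
The left side is at least a positive multiple of $\varepsilon$, so
$\Delta_\varepsilon(u)>0$. We insert (\ref{eqn-7.d}) and use the pointwise
inequality
$$\kappa(1+s^2)V|u|^2-V^2\le\tfrac14\kappa^2(1+s^2)^2|u|^4\,.$$
The Lemma follows by dividing by $\kappa\varepsilon$ and letting
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2.2} (2)]
We apply Lemma \ref{lem-7.2} to mollifications $\xi_n$ of $|u|^{-2}$. The
functions $\xi_n\bar u$ are bounded in $H^{1/2}(\TT)$ and converge uniformly
to $1/u$. Hence they converge to $1/u$ weakly in $H^{1/2}(\TT)$. The winding
number of $u$ is $1$, so $\Im\int_\TT u^{-1}\partial_\omega u=2\pi$. Since
$\int_\TT|u|^2=1$, passing to the limit and using (\ref{eqn-3.f}) yields
$$6\pi s\le\frac12A'(s)(1+s^2)^2=\pi s\,\frac{x^2}{x-1}\,.$$
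This contradicts Lemma \ref{lem-3.3}, and the proof is complete.
\end{proof}

\section{Conclusions}\label{sect-8}
The proof rests on a comparison of two rates. At a connected minimizer, the
area changes with $s$ at a rate of at least $8\pi s(2N+1)/(1+s^2)^2$, where
$N$ is the winding number of $u$. For a small single disk, $N=0$ and this
bound is asymptotically exact. For the second eigenspinor, Theorem
\ref{thm-4.3} gives $N=1$. A connected minimizer would thus have to change
its area roughly as fast as three disks, while its competitor consists of
only two. This takes the place of the nodal decomposition in Theorem
\ref{thm-1.1}.

The massless infinite mass problem is thereby settled for sets with simply
connected components. Two cases are not covered. We used the Riemann mapping
theorem, so we do not treat domains with holes. We also do not treat masses
and angles which violate (\ref{eqn-2.a}). That condition excludes closed
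nodal lines in Lemma \ref{lem-4.2}, and it ensures the inequality
$x^2<6(x-1)$ in Lemma \ref{lem-3.3}. The latter fails for large $s$, so the
case of large mass will require an additional argument.

\end{document}
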